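\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tgamma}{\tilde{\gamma}}
\newcommand{\ds}{\,\mathrm{d}s}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short derivation of the $\infty$-elastica equations\\ on a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Gallagher and Moser proved that a curve in a Riemannian manifold which minimises the $L^\infty$ norm of the curvature, for given length and first order boundary data, solves a second order ODE system and has curvature taking at most two values. Their theorem also covers the larger class of $\infty$-elastica. We give a short and elementary proof of the whole theorem. In place of an approximation by $L^p$ problems, it uses one first variation and one separating hyperplane in a finite-dimensional space.
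\end{abstract}

{\small
\noindent\textbf{\textit{Keywords---}} $\infty$-elastica, curvature, $L^\infty$ variational problem, convex separation

\noindent\textbf{\textit{MSC---}} 49K15, 53A04, 58E10
}

\section{Introduction}\label{sec:intro}

Since the work of Aronsson \cite{aronsson}, the usual way to find differential equations for a variational problem in $L^\infty$ has been to treat the corresponding problem in $L^p$ and let $p\to\infty$. Moser \cite{moser} took this route for curves of least maximal curvature in $\mathbb{R}^n$, and Gallagher and Moser \cite{GM} extended it to Riemannian manifolds. Here we show that the theorem of \cite{GM} can be proved with much less effort by working at $p=\infty$ throughout.

The setting is as follows. Let $(M,g)$ be a complete Riemannian manifold of dimension $n$, with distance function $d$ and curvature tensor $R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$. We are given a length $L>0$, points $x_1,x_2\in M$ and unit vectors $v_i\in T_{x_i}M$. The admissible class $\mathcal{G}$ consists of the unit speed curves $\gamma\in W^{2,\infty}((0,L);M)$ with
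\begin{equation}\label{eq:bcs}
\gamma(0)=x_1,\quad \gamma(L)=x_2,\quad \gamma'(0)=v_1,\quad \gamma'(L)=v_2 .
\end{equation}
Sobolev regularity of curves and vector fields is understood in co-ordinate charts. We write $T=\gamma'$ for the tangent, $\kappa=|\nabla_TT|$ for the curvature, and
\[
\mathcal{K}_\infty[\gamma]=\esssup_{[0,L]}\kappa .
\]
The following notion is taken from \cite[Definition~1]{GM}.

\begin{defn}\label{defn:elastica}
We call $\gamma\in\mathcal{G}$ an $\infty$-elastica if, for some $m\in\mathbb{R}$ and every $\tgamma\in\mathcal{G}$,
\begin{equation}\label{eq:defn}
\mathcal{K}_\infty[\gamma]\le\mathcal{K}_\infty[\tgamma]+\frac{m}{2L}\int_0^L d\bigl(\tgamma(s),\gamma([0,L])\bigr)^2\ds .
\end{equation}
\end{defn}

Our aim is to prove the next statement. It is \cite[Theorem~2]{GM}, except that $\varphi$ is obtained in $W^{2,\infty}$ up to the end-points rather than in $W^{2,\infty}_{\mathrm{loc}}$.

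\begin{thm}\label{thm:main}
Let $\gamma\in\mathcal{G}$ be an $\infty$-elastica other than a geodesic, and set $K=\mathcal{K}_\infty[\gamma]$.

\noindent 1) There are $\lambda\in\mathbb{R}$ and a vector field $\varphi\in W^{2,\infty}(0,L)$ along $\gamma$, not identically zero, such that almost everywhere
\begin{align}
\nabla_T^2\varphi+R(\varphi,T)T&=L\lambda\nabla_TT-2\nabla_T\bigl(\ip{\varphi}{\nabla_TT}T\bigr),\label{eq:EL1}\\
|\varphi|\nabla_TT&=K\varphi.\label{eq:EL2}
\end{align}
2) We have $\kappa=K$ a.e.\ on $\{\varphi\neq0\}$ and $\kappa=0$ a.e.\ on $\{\varphi=0\}$.

\noindent This applies to every non-geodesic minimiser of $\mathcal{K}_\infty$ in $\mathcal{G}$, since minimisers satisfy \eqref{eq:defn} with $m=0$.
\end{thm}

The only earlier proof in this generality that we know of is the one in \cite{GM}. It shows that minimisers of penalised $L^p$ functionals converge to $\gamma$, bounds their Lagrange multipliers, derives estimates for their Euler--Lagrange equations that are uniform in $p$, and rules out concentration at the end-points. Two observations allow us to omit all of these steps. First, the integral in \eqref{eq:defn} is quadratic in the size of a perturbation, so it plays no part in a first variation. Second, \eqref{eq:EL1} is a \emph{linear} equation for $\varphi$ once $\gamma$ is fixed, and it is the adjoint equation for the linearisation of $\nabla_{\dot c}\dot c/|\dot c|^2$ at $c=\gamma$. It therefore remains only to choose $\lambda$ and the data of $\varphi$ at $s=L$, which amount to $2n+1$ numbers. A separating hyperplane supplies them.

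The ingredients of this argument are classical. Separating a point from a convex set of end-point variations, and transporting the normal vector by an adjoint equation, is the mechanism behind Pontryagin's maximum principle \cite{PBGM}. Extremal problems in $L^\infty$ with finitely many constraints were studied by Fisher and Jerome \cite{FJ} for linear differential operators, and by Fisher \cite{fisher} in a more general setting. Closest to the present problem are two applications of the maximum principle. Kaya, Noakes and Schrader \cite{KNS} treat minimisers of $\mathcal{K}_\infty$ in the Euclidean plane. Noakes \cite{noakes} treats piecewise $C^2$ minimisers of the $L^\infty$ norm of the acceleration on a manifold, with no constraint on the speed or length, and his Lemma~1 is a counterpart of our Lemma~\ref{lem:linear}. We use none of these results. Beyond calculus and the standard commutation rules for covariant derivatives, we need only the following three facts.

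\begin{itemize}
\item[(F1)] A first order linear ODE system on $[0,L]$ with bounded measurable coefficients and right-hand side has exactly one Lipschitz solution with a given value at a given point.
\item[(F2)] If a convex subset of a finite-dimensional real vector space does not contain $0$, then some non-zero linear functional is non-positive on it \cite[Theorem~11.3]{rock}.
\item[(F3)] The derivative of a Lipschitz function on an interval vanishes a.e.\ on the zero set of the function. (It vanishes at each non-isolated zero where it exists, and the isolated zeros are countable.)
\end{itemize}

In Section~\ref{sec:lin} we show that an $\infty$-elastica solves a linearised minimisation problem. In Section~\ref{sec:eqns} we deduce statement 1) of Theorem~\ref{thm:main}. Section~\ref{sec:props} contains the proof of statement 2) and a remark on the converse of the theorem.

\section{Linearisation of the Problem}\label{sec:lin}

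This section contains the only non-linear step of the proof, which is a first variation at fixed length.

Let $\gamma$ and $K>0$ be as in Theorem~\ref{thm:main}. For vector fields along $\gamma$ we denote $\nabla_T$ by a prime, and we put $k=T'$, so that $\norm{k}_\infty=K$. In charts, a parallel orthonormal frame along $\gamma$ solves a linear ODE with Lipschitz coefficients and so is of class $W^{2,\infty}$. Using such a frame, we may regard vector fields of class $L^\infty$, $W^{1,\infty}$ or $W^{2,\infty}$ as $\mathbb{R}^n$-valued functions of the same class, and the prime as the ordinary derivative.

We say that a field $V\in W^{2,\infty}$ is \emph{clamped} if $V$ and $V'$ vanish at $0$ and at $L$. Define a bounded linear operator $A\colon W^{2,\infty}\to L^\infty$ by
\[
AV=V''+R(V,T)T-2\ip{V'}{T}k .
\]

\begin{lem}\label{lem:linear}
If $W$ is clamped and $\int_0^L\ip{k}{W}\ds=0$, then $\norm{k+AW}_\infty\ge K$.
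\end{lem}

\begin{proof}
For a clamped field $V$ with small norm $\norm{V}=\norm{V}_{W^{2,\infty}}$, consider
\[
c(s)=c_V(s)=\exp_{\gamma(s)}V(s).
\]
This is a regular $W^{2,\infty}$ curve satisfying \eqref{eq:bcs}. Let $v=|\partial_sc|$ and $q=|\nabla_s\partial_sc|^2/v^4$. The curvature vector of $c$ is the normal component of $\nabla_s\partial_sc/v^2$, so the squared curvature is at most $q$. We claim that, uniformly for almost all $s$,
\begin{equation}\label{eq:taylor}
v=1+\ip{V'}{T}+O(\norm{V}^2),\qquad q=|k|^2+2\ip{k}{AV}+O(\norm{V}^2).
\end{equation}
Indeed, in each of finitely many charts, the chain rule expresses $v(s)$ and $q(s)$ as smooth functions of $(\gamma,T,k)(s)$, which stays in a compact set, and of $(V,V',V'')(s)$. Taylor's theorem in the latter variables gives a uniform quadratic remainder. To find the linear terms, we differentiate along the family $c_{tV}$ at $t=0$, using
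\[
\nabla_t\partial_sc_{tV}=V',\qquad \nabla_t\nabla_s\partial_sc_{tV}=V''+R(V,T)T .
\]
These standard identities involve only the $2$-jets of $\gamma$ and $V$ at $s$, so they hold a.e.\ for $W^{2,\infty}$ data. They give $\partial_tv=\ip{V'}{T}$ and $\partial_tq=2\ip{k}{V''+R(V,T)T}-4\ip{V'}{T}|k|^2=2\ip{k}{AV}$, which proves \eqref{eq:taylor}.

Integrating the first expansion by parts and completing the square in the second, we obtain for the length $\mathcal{L}$ and the maximal curvature of $c_V$
\begin{align}
\mathcal{L}[c_V]&=L-\int_0^L\ip{k}{V}\ds+O(\norm{V}^2),\label{eq:length}\\
\mathcal{K}_\infty[c_V]^2&\le\norm{k+AV}_\infty^2+O(\norm{V}^2).\label{eq:curv}
\end{align}

Since $k$ is not zero in $L^\infty$, there is a clamped field $Z$ with $\int_0^L\ip{k}{Z}\ds=1$. Take $V=tW+rZ$, where $t>0$ is small and $|r|\le t$. By \eqref{eq:length} the length of $c_V$ is $L-r+O(t^2)$, and it depends continuously on $r$. It exceeds $L$ for $r=-t$ and is less than $L$ for $r=t$. Hence it equals $L$ for some $r$, and this $r$ is $O(t^2)$.

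For this $r$, the arclength reparametrisation of $c_V$ belongs to $\mathcal{G}$. (It is of class $W^{2,\infty}$ because $v$ is Lipschitz and close to $1$.) All of its points lie within distance $O(t)$ of $\gamma([0,L])$, so \eqref{eq:defn} gives $K\le\mathcal{K}_\infty[c_V]+O(t^2)$. Put $K_1=\norm{k+AW}_\infty$. From \eqref{eq:curv} and $k+tAW=(1-t)k+t(k+AW)$ we now get
\[
K^2\le\norm{k+tAW}_\infty^2+O(t^2)\le\bigl((1-t)K+tK_1\bigr)^2+O(t^2)=K^2+2tK(K_1-K)+O(t^2).
\]
Letting $t\searrow0$ shows that $K_1\ge K$.
\end{proof}

\section{Equations for $\infty$-elastica}\label{sec:eqns}

We now construct $\varphi$ and $\lambda$ from Lemma~\ref{lem:linear}. Equation \eqref{eq:EL1} will appear in the form of the linear first order system
\begin{equation}\label{eq:adjoint}
\varphi'=\psi-2\ip{\varphi}{k}T,\qquad \psi'=\mu k-R(\varphi,T)T,
\end{equation}
where $\mu=L\lambda$. If $(\varphi,\psi)$ is a Lipschitz solution of \eqref{eq:adjoint} and $W\in W^{2,\infty}$, then the product rule and the symmetry $\ip{R(\varphi,T)T}{W}=\ip{R(W,T)T}{\varphi}$ yield
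\begin{equation}\label{eq:green}
\bigl(\ip{\varphi}{W'}-\ip{\psi}{W}\bigr)'=\ip{\varphi}{AW}-\mu\ip{k}{W}\quad\text{a.e.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, statement 1)]
Consider the convex set
\[
\mathcal{W}=\bigl\{W\in W^{2,\infty}: W(0)=W'(0)=0,\ \norm{k+AW}_\infty<K\bigr\}.
\]
By Lemma~\ref{lem:linear}, its image under the linear map
\[
W\mapsto\Bigl(W'(L),\,W(L),\,\int_0^L\ip{k}{W}\ds\Bigr)\in T_{x_2}M\times T_{x_2}M\times\mathbb{R}
\]
does not contain $0$. So (F2) provides a triple $(a,b,\mu)\neq0$ with
\begin{equation}\label{eq:sep}
\ip{a}{W'(L)}-\ip{b}{W(L)}+\mu\int_0^L\ip{k}{W}\ds\le0\qquad\text{for all }W\in\mathcal{W}.
\end{equation}
Let $(\varphi,\psi)$ be the solution of \eqref{eq:adjoint} with this $\mu$ and with $\varphi(L)=a$, $\psi(L)=b$, which exists by (F1). Then $\varphi$ is not identically zero. Otherwise \eqref{eq:adjoint} would give first $\psi\equiv0$ and then $\mu k=0$ a.e., forcing $(a,b,\mu)=0$.

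Integrating \eqref{eq:green}, we see that the left-hand side of \eqref{eq:sep} equals $\int_0^L\ip{\varphi}{AW}\ds$. Now let $f$ be any measurable field along $\gamma$ with $\norm{f}_\infty<K$. By (F1) we can solve $AW=f-k$ with $W(0)=W'(0)=0$, and the solution lies in $\mathcal{W}$. Therefore $\int_0^L\ip{\varphi}{f}\ds\le\int_0^L\ip{\varphi}{k}\ds$, and taking the supremum over $f$ gives
\[
\int_0^LK|\varphi|\ds\le\int_0^L\ip{\varphi}{k}\ds .
\]
On the other hand, $\ip{\varphi}{k}\le|\varphi||k|\le K|\varphi|$ a.e. Both of these pointwise inequalities must thus be equalities a.e., so that $k=K\varphi/|\varphi|$ a.e.\ where $\varphi\neq0$. This is \eqref{eq:EL2}.

Finally, the first equation of \eqref{eq:adjoint} now reads $\varphi'=\psi-2K|\varphi|T$. The right-hand side is Lipschitz, so $\varphi\in W^{2,\infty}(0,L)$. Differentiating that equation and inserting the second one gives \eqref{eq:EL1} with $\lambda=\mu/L$.
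\end{proof}

\section{Properties of $\infty$-elastica}\label{sec:props}

It remains to determine the curvature on the zero set of $\varphi$. As in \cite[Section~4]{GM}, we distinguish whether or not the multiplier vanishes.

\begin{proof}[Proof of Theorem~\ref{thm:main}, statement 2)]
Equation \eqref{eq:EL2} gives $\kappa=K$ a.e.\ on $\{\varphi\neq0\}$. Let $\Sigma=\{\varphi=0\}$. By (F3) we have $\varphi'=0$ a.e.\ on $\Sigma$, so $\psi=0$ a.e.\ on $\Sigma$ by the first equation of \eqref{eq:adjoint}. Applying (F3) to $\psi$ and using the second equation, we find that $\mu k=0$ a.e.\ on $\Sigma$. This settles the case $\mu\neq0$.

If $\mu=0$, then \eqref{eq:adjoint} is homogeneous. As $\varphi\not\equiv0$, the uniqueness in (F1) shows that $\varphi$ and $\psi$ have no common zero. Hence $\Sigma$ is a null set and there is nothing to prove.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. The introduction of \cite{GM} asks whether \eqref{eq:EL1}--\eqref{eq:EL2} conversely imply that $\gamma$ is an $\infty$-elastica. We close with an example showing that they do not in general.

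\begin{rem}
On a flat cylinder there is a curve $\gamma\in\mathcal{G}$ that satisfies both conclusions of Theorem~\ref{thm:main} but is not an $\infty$-elastica.
\end{rem}

To see this, take $M=(\mathbb{R}/2\pi\mathbb{Z})\times\mathbb{R}$, $L=4\pi$, $x_1=x_2=(0,0)$ and $v_1=v_2=(1,0)$. Let $\gamma(s)=(s,0)$ on $[0,2\pi]$ and $\gamma(s)=(\sin s,1-\cos s)$ on $[2\pi,4\pi]$, so that $K=1$. The fields $\varphi=(1-\cos s)k$ and $\psi=T-(1,0)$ solve \eqref{eq:adjoint} with $\mu=1$, and statements 1) and 2) follow. However, the admissible geodesic $\tgamma(s)=(s,0)$, $s\in[0,4\pi]$, stays in the image of $\gamma$. For this competitor \eqref{eq:defn} reads $1\le0$, whatever the value of $m$. The obstruction here is global, and the example says nothing about competitors close to $\gamma$.

\end{document}
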